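# Delta characters and descent along Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurney, Pandit and Saha proved that the primitive delta characters of a semi-abelian scheme form a lattice in its space of invariant differentials, and that the Frobenius of the Borger–Saha isocrystal is bijective. We give a short proof of both statements. It rests on one observation: a character with no linear term in the zeroth Witt coordinate vanishes on the kernel of Frobenius, and so is a Frobenius pull-back by flat descent. The proof uses neither the characteristic polynomial of Frobenius nor the structure theory of delta characters. It works over every perfect residue field and with arbitrary ramification.

## 1. The theorem

Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$, with uniformizer $\pi$ and residue field $\mathbb F_q$. Let $R\supset\mathcal O$ be a complete discrete valuation ring with the same uniformizer and with perfect residue field. Let $\sigma$ be the $\mathcal O$-automorphism of $R$ lifting the $q$-power map. Put $K=R[1/\pi]$ and $(-)_K=-\otimes_RK$. The setting of [GPS] is $R=\mathcal O$ and $\sigma=\mathrm{id}$.

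All formal schemes are $\pi$-adic. Let $G$ be a semi-abelian formal group scheme over $R$ of relative dimension $g$. Thus $G$ is an extension of a formal abelian scheme $A$, of relative dimension $a$, by a torus $T$.

### Jet spaces

The $n$-th arithmetic jet space is the formal group scheme $J^n$ given by $J^n(B)=G(W_n(B))$, where $W_n$ denotes $\pi$-typical Witt vectors of length $n+1$. Truncation and Frobenius give commuting homomorphisms $u,\phi:J^{n+1}\to J^n$. The map $\phi$ lies over $\sigma$, so $\phi^*$ is $\sigma$-semilinear. Put
$$w_i=u^{n-i}\phi^i:J^n\to G\qquad(0\le i\le n),$$
and let $\iota:N^n\hookrightarrow J^n$ be the kernel of $w_0$.

We use only the following basic properties of jet spaces [Bu1, §1], [BPS].

**(J1)** Zariski locally on $J^n$, the map $u$ is the projection from a product with $\hat{\mathbb A}^g$. In particular, $J^n$ is smooth with connected special fibre. A $g$-tuple $x$ of étale coordinates on $G$ centred at the identity induces *Witt coordinates* $x_0,\dots,x_n$ at the identity of $J^n$. In these coordinates $N^n=\operatorname{Spf}R\langle x_1,\dots,x_n\rangle$ and, componentwise,
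$$w_i^*x=x_0^{q^i}+\pi x_1^{q^{i-1}}+\dots+\pi^ix_i.\tag{1}$$

**(J2)** Modulo $\pi$, the map $\phi$ is $u$ followed by the absolute $q$-power Frobenius.

The *lateral Frobenius* $\mathfrak f:N^{n+1}\to N^n$ of [BS, §4] is the homomorphism over $\sigma$ characterized by $\phi\iota\mathfrak f=\phi^2\iota$, that is, by
$$w_i\,\iota\,\mathfrak f=w_{i+1}\,\iota\qquad(1\le i\le n).\tag{2}$$

### Statement

Taking direct limits along $u^*$, define
$$X=\varinjlim\operatorname{Hom}(J^n,\hat{\mathbb G}_a),\qquad Y=\varinjlim\operatorname{Hom}(N^n,\hat{\mathbb G}_a),$$
$$\mathbf X_{\rm prim}=X/\phi^*X,\qquad \mathbf H_\delta=Y/\iota^*\phi^*X.$$
The elements of $X$ are the *delta characters* of $G$. If $\Theta\in X$ has linear term $A_0x_0+\dots+A_nx_n$ at the identity, put
$$\Upsilon(\Theta)=A_0\,dx\in(\operatorname{Lie}G)^*.$$
This is the map $\Upsilon$ of [GPS, §3].

**Theorem.**

1. *The map $\Upsilon$ induces an injection $\mathbf X_{\rm prim}\to(\operatorname{Lie}G)^*$ whose cokernel is killed by a power of $\pi$. In particular, $\Upsilon_K$ is an isomorphism.*
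2. *The space $(\mathbf H_\delta)_K$ has dimension at most $g+a$, and $\mathfrak f^*$ acts bijectively on it. With the subspace $(\mathbf X_{\rm prim})_K$, embedded by $\iota^*$, it is therefore a non-degenerate filtered isocrystal.*

### Previous work and what is new

Buium introduced delta characters and determined their rank for abelian schemes [Bu1]. Borger and Saha constructed $\mathbf H_\delta$ for abelian schemes and proved that it has finite rank, assuming $v_\pi(p)\le p-2$ [BS]. Pandit and Saha proved that $\mathbf X_{\rm prim}$ is free of rank $g$, and proved non-degeneracy for elliptic curves over $\mathbb Z_p$ [PS].

For $R=\mathcal O$, the theorem is the main result of Gurney, Pandit and Saha [GPS, Theorems 1.1 and 1.2]. Theirs is the only proof I know of; the sequels [P] and [MS] quote the result. That proof has three stages.

- It takes from [BS] and [PS] a primitive basis of characters, the freeness and rank of $\mathbf X_{\rm prim}$, and the stabilization of $\mathbf H_\delta$ at the upper splitting number.
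- It builds characters from the characteristic polynomial of Frobenius on the special fibre, as in [Bu2]. Comparing these with the primitive basis shows that the matrix of $\Upsilon$ is invertible. This stage needs a finite residue field.
- It writes $\mathfrak f^*$ as a quotient of a block companion matrix and computes the determinant.

The proof below uses none of these. Its new step is Lemma 2, which proves directly, over $R$, that $\Upsilon$ is injective. The rest follows because an injective operator on a finite-dimensional space is bijective. The freeness and rank of $\mathbf X_{\rm prim}$ become consequences, and the theorem extends to all perfect residue fields.

The two supporting lemmas use known ideas and are proved here. Expansion of characters in formal logarithms goes back to Buium [Bu1]; see also [BM]. The Ext sequence in Lemma 3 is the one used in [BS].

## 2. Proof

### Characters as polynomials

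Let $P$ be one of $G$, $J^n$, $N^n$. A function on $P$, or on $P\times P$, is determined by its Taylor series at the identity. Indeed, the special fibre is smooth and connected, so a function with zero series vanishes modulo $\pi$; divide by $\pi$ and repeat.

Let $L(P)$ be the space of power series over $K$ that are additive for the formal group law of $P$. Taylor expansion embeds $\operatorname{Hom}(P,\hat{\mathbb G}_a)$ in $L(P)$. We recall two facts about formal logarithms [H, §11].

- Taking the linear term is an isomorphism $L(P)\cong(\operatorname{Lie}P)_K^*$.
- For $\ell\in L(P)$, the form $d\ell$ is invariant and so has bounded coefficients. Hence the coefficients of $\ell$ in degree $d$ have valuation at least $-O(\log d)$.

Put
$$V=L(G)=(\operatorname{Lie}G)_K^*,\qquad M=\varinjlim L(J^n),\qquad t=\phi^*:M\to M.$$
If $\ell\in V$ has linear term $cx$, then by (1) the series $t^i\ell=w_i^*\ell$ has linear term $\pi^i\sigma^i(c)x_i$. Comparing linear terms shows that $t$ is injective and that
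$$M=V\oplus tV\oplus t^2V\oplus\cdots.$$
Thus $X\subset X_K\subset M$. A character is a polynomial in $t$ with coefficients in $V$, and **$\Upsilon$ takes its constant term**.

Restriction to $N^n$ sets $x_0=0$. The same comparison of linear terms shows that $\iota^*$ kills $V$ and maps $tM$ isomorphically onto $\varinjlim L(N^n)$. We identify these two spaces. Then $Y\subset tM$, and $\iota^*$ deletes the constant term.

**Lemma 1.** *We have $Y_K=tM$, and $\mathfrak f^*$ acts on it as $t$. Consequently $(\mathbf H_\delta)_K=tM/tX_K$.*

*Proof.* Let $\ell\in V$ and $1\le i\le n$. On $N^n$ the polynomials (1) are divisible by $\pi$. So $\iota^*w_i^*\ell$ converges in $R\langle x_1,\dots,x_n\rangle[1/\pi]$. After multiplication by a power of $\pi$, it is a function on $N^n$, and it is additive because its Taylor series is. Hence $Y_K=tM$. Equation (2) says that $\mathfrak f^*(t^i\ell)=t^{i+1}\ell$. ∎

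### Descent along Frobenius

**Lemma 2.** *We have $X\cap tM=tX$. In other words, a character with zero constant term is the Frobenius pull-back of a character.*

*Proof.* The inclusion $\supset$ is clear. Conversely, let $\Theta:J^n\to\hat{\mathbb G}_a$ be a character with Taylor series
$$\Theta=\sum_{i=1}^n w_i^*\ell_i,\qquad\ell_i\in V.\tag{3}$$
Let $Z$ be the kernel of $\phi:J^{n+1}\to J^n$.

*The map $\phi$ is faithfully flat.* By (J1) and (J2), its reduction modulo $\pi$ is a smooth surjection followed by the Frobenius of a smooth variety. Both are faithfully flat. Since $J^{n+1}$ and $J^n$ are flat over $R$, the fibrewise flatness criterion shows that $\phi$ is faithfully flat modulo every $\pi^m$. In particular, $Z$ is flat over $R$.

*The character $u^*\Theta$ vanishes on $Z$.* Let $z:\operatorname{Spf}B\hookrightarrow Z$ be an affine open. By flatness, $B\subset B[1/\pi]$. By (J2), $u$ and $\phi$ agree on underlying topological spaces, so $uz$ is supported at the identity of $J^n$. Its Witt coordinates $b=(b_0,\dots,b_n)$ are therefore nilpotent modulo $\pi$, and $\Theta(uz)$ is obtained by substituting $b$ in the Taylor series of $\Theta$.

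There is an $r$ such that every monomial of degree $d$ in $b$ lies in $\pi^{\lfloor d/r\rfloor}B$. The denominators of the $\ell_i$ in degree $d$ have valuation only $O(\log d)$. So we may evaluate (3) in $B[1/\pi]$ by first evaluating the polynomials $w_i^*x$ at $b$. These values are zero, since
$$w_i(uz)=w_{i-1}(\phi z)=0\qquad(1\le i\le n).$$
Hence $\Theta(uz)=0$.

*The character $u^*\Theta$ descends.* The fibre product of $\phi$ with itself is $J^{n+1}\times Z$, with projections $(y,z)\mapsto y$ and $(y,z)\mapsto y+z$. The two pull-backs of $u^*\Theta$ agree, because it is additive and vanishes on $Z$. Faithfully flat descent modulo each $\pi^m$ gives a unique function $\Theta'$ on $J^n$ with $\phi^*\Theta'=u^*\Theta$. It is additive, since this can be checked after the faithfully flat map $\phi\times\phi$. Thus $\Theta=t\Theta'$ in $X$. ∎

### Finiteness

**Lemma 3.** *There is an exact sequence of $R$-modules $0\to X\xrightarrow{\iota^*}Y\to R^a$.*

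*Proof.* Work first over $R/\pi^m$. We use two classical facts.

- For a torus, $\operatorname{Hom}(T,\mathbb G_a)=\operatorname{Ext}^1(T,\mathbb G_a)=0$, because $T$ is affine and its higher Hochschild cohomology vanishes [SGA3, IX.3.1].
- For an abelian scheme, $\operatorname{Hom}(A,\mathbb G_a)=0$ and $\operatorname{Ext}^1(A,\mathbb G_a)=H^1(A,\mathcal O_A)$. The latter is free of rank $a$, and its formation commutes with base change [MM, Ch. I].

It follows that $\operatorname{Hom}(G,\mathbb G_a)=0$ and $\operatorname{Ext}^1(G,\mathbb G_a)=H^1(A,\mathcal O_A)$. So the extension $0\to N^n\to J^n\to G\to0$ gives an exact sequence
$$0\to\operatorname{Hom}(J^n,\mathbb G_a)\to\operatorname{Hom}(N^n,\mathbb G_a)\to H^1(A,\mathcal O_A).$$
Take the inverse limit over $m$, which is left exact, and then the direct limit over $n$. ∎

### Proof of the theorem

The kernel of $\Upsilon$ on $X$ is $X\cap tM$, which equals $\phi^*X$ by Lemma 2. So $\Upsilon$ is well defined and injective on $\mathbf X_{\rm prim}$.

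Put $D=M/X_K$. Its quotient by the image of $V$ is $tM/\iota^*X_K$, which has dimension at most $a$ by Lemmas 1 and 3. Hence $\dim_KD\le g+a$.

The operator $t$ is injective on $D$. Indeed, if $t\mu\in X_K$, then $t\mu\in tX_K$ by Lemma 2, and so $\mu\in X_K$. Since $D$ is finite-dimensional and $\sigma$ is an automorphism, **$t$ is bijective on $D$**.

Surjectivity of $t$ on $D$ says that $M=X_K+tM$. So every element of $V$ is the constant term of an element of $X_K$, and $\Upsilon_K$ is onto. The cokernel of $\Upsilon$ is then a finitely generated torsion $R$-module. This proves part 1.

By Lemma 1, the map $\mu\mapsto t\mu$ is a semilinear bijection
$$D=M/X_K\longrightarrow tM/tX_K=(\mathbf H_\delta)_K$$
which carries $t$ to $\mathfrak f^*$. So $(\mathbf H_\delta)_K$ has dimension at most $g+a$, and $\mathfrak f^*$ is bijective on it. Finally, $\iota^*$ is injective on $X$ by Lemma 3, so it embeds $X/\phi^*X$ in $Y/\iota^*\phi^*X$. This proves part 2. ∎

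## 3. Complement: the crystalline comparison

The proof of the theorem is now complete. Gurney, Pandit and Saha also compare $\mathbf H_\delta$ with crystalline cohomology for elliptic curves [GPS, Theorem 1.3], and Pandit extended this to abelian schemes [P]. The space $D$ gives a short proof of that comparison too.

Let $R=\mathcal O$ and $G=A$. We need one more standard fact [BO, §2], [O]. For quasi-compact, separated, smooth formal $R$-schemes $P$, the space $H^1_{\rm dR}(P/R)_K$ is a functor of the special fibre, compatibly with ordinary pull-back. For $P=A$ it is $H^1_{\rm cris}(A)_K$, and the $q$-power Frobenius of the special fibre induces the crystalline Frobenius $F$.

**Proposition** (Pandit). *As a filtered isocrystal, $(\mathbf H_\delta)_K$ is isomorphic to*
$$\sum_{i\ge0}F^iH^0(A,\Omega_A)_K\subset H^1_{\rm cris}(A)_K,$$
*with filtration step $H^0(A,\Omega_A)_K$.*

*Proof.* Since $t$ is bijective on $D$, the inclusion $tM\subset M$ induces an isomorphism $(\mathbf H_\delta)_K\to D$ carrying $\mathfrak f^*$ to $t$. It sends $\iota^*\Theta=\Theta-\Upsilon(\Theta)$ to the class of $-\Upsilon(\Theta)$. By the theorem, it therefore maps $(\mathbf X_{\rm prim})_K$ onto the image of $V$. It remains to show that $X_K$ is the kernel of
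$$c:M\to H^1_{\rm dR}(A/R)_K,\qquad \sum t^i\ell_i\mapsto\sum F^i[d\ell_i].$$

Let $\mu=\sum_{i\le n}t^i\ell_i$. Then $d\mu=\sum w_i^*d\ell_i$ is a closed global form on $J^n$, with $\pi$ inverted. By (J2), its cohomology class is $w_0^*c(\mu)$.

The map $w_0^*$ is injective on $H^1_{\rm dR}(A/R)_K$. Indeed, the special fibre of $N^n$ is an $n$-step extension of vector groups, so it is killed by $p^n$. On special fibres, $[p^n]:J^n\to J^n$ thus factors through a homomorphism $s:A\to J^n$ with $w_0s=[p^n]$. Hence $s^*w_0^*=p^n$.

So $c(\mu)=0$ if and only if $d\mu=d\Theta$ for some $\Theta\in\Gamma(J^n,\mathcal O_{J^n})_K$, which we may take to vanish at the identity. Such a $\Theta$ has Taylor series $\mu$ and is therefore additive. Thus $c(\mu)=0$ if and only if $\mu\in X_K$. ∎

For an elliptic curve, it follows that $(\mathbf H_\delta)_K$ is the Hodge line if that line is $F$-stable, and is all of $H^1_{\rm cris}(A)_K$ otherwise.

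In [GPS, Theorem 1.3], the two cases are distinguished by whether Frobenius lifts to an endomorphism of $A$. A lift makes the Hodge line stable. The converse holds by Grothendieck–Messing theory [Me, Ch. V] when $v_\pi(p)\le p-2$, the standing assumption of [BS]. This recovers their statement under that assumption.

In general, $F$-stability is the correct condition. For example, take an elliptic curve over $\mathbb Z_2$ with endomorphism ring $\mathbb Z[\sqrt{-7}]$, such as a curve of conductor $49$ with $j=255^3$. The Frobenius of its reduction lies in $\mathbb Q(\sqrt{-7})$, so it preserves the Hodge line. It does not lift, because $\mathbb Z[\sqrt{-7}]$ has no element of norm $2$.
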